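# A short proof of the interior estimate for optimal transport maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the a priori estimate of Brendle, Léger, McCann and Rankin for optimal maps under the Ma–Trudinger–Wang condition, with the same exponents and the same dependence of the constant. At a maximum point, the potential satisfies two inequalities whose second-order parts are linear with constant coefficients. Applying the operator of each inequality to the other gives the estimate. The determinant is never differentiated, and no submanifold geometry is used.

## 1. Introduction

### The theorem

Let $X,Y$ be $n$-manifolds with smooth positive probability densities $\rho,\bar\rho$. Let $c$ be a bounded lower semicontinuous cost on $X\times Y$ which is smooth on an open set $\hat M$. We use product coordinates $(x,y)$ and write $\rho(x),\bar\rho(y)$ for the coordinate densities.

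Assume condition (A2): the matrix $b=(-c_{x_iy_k})$ is invertible on $\hat M$. Define $\chi>0$ and $a=\chi b$ by $|\det a|=\rho\bar\rho$. Given a Riemannian metric $h$ on $X$, set
$$
\hat g=\sum_{i,k}a_{ik}\,(dx_i\otimes dy_k+dy_k\otimes dx_i),\qquad
\bar h=a^{T}h^{-1}a,\qquad \hat S=h\oplus\bar h .
$$
Thus $\hat g$ is the Kim–McCann–Warren pseudo-metric [KMW], and $\hat S$ is a Riemannian metric on $\hat M$. Let $\hat R$ be the curvature tensor of $\hat g$, with the sign convention that makes $R(v,w,v,w)$ positive on a round sphere.

**Theorem** ([BLMR, Theorem 4]). *Let $0\le\hat\varphi\in C^\infty(\hat M)$ have compact support $K\subset\hat M$. Suppose that $\kappa>0$ and that on $K$, for $\xi\in TX$ and $\eta\in TY$,*
$$
\hat R(\xi,\eta,\xi,\eta)\ge\kappa\,h(\xi,\xi)\,\bar h(\eta,\eta)\qquad\text{whenever }\hat g(\xi,\eta)=0. \tag{1}
$$
*Let $F:X\to Y$ be a smooth diffeomorphism such that $(\mathrm{id}\times F)_\#\rho$ is an optimal plan from $\rho$ to $\bar\rho$. Let $g,S,\varphi$ be the restrictions of $\hat g,\hat S,\hat\varphi$ to $M=\hat M\cap\operatorname{Graph}F$. Then*
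$$
\kappa^{n-1}\varphi^{2n-2}S\le Cg\quad\text{on }M,
$$
*where $C$ depends only on $n$, $\|\hat g,\hat g^{-1},\hat S,\hat\varphi\|_{C^2(K)}$ and $\|\log(\rho/\mathrm{vol}_h)\|_{C^0(K)}$.*

The norms are taken in a fixed finite family of product charts covering $K$, which we call reference charts. Any other fixed background gives equivalent norms. Throughout, $C$ denotes constants with the stated dependence. When $n=1$, the weight $\varphi^{0}$ is understood to vanish off $K$.

### Previous proofs

The interior second derivative estimate is due to Ma, Trudinger and Wang [MTW], who followed Pogorelov's method; see also the survey [DF]. I know of two kinds of proof.

*The PDE proof* differentiates the equation once and twice. It then applies the linearized operator, which has variable coefficients and a drift, to a test function. The shortest version I know is that of Jiang and Trudinger [JT, §2.1], which also covers more general operators. It extends the curvature condition to non-orthogonal vectors, and adds a gradient term to the test function to absorb the resulting error. These arguments are written for Euclidean domains and cutoffs depending only on $x$, and their statements do not track $\kappa$.

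*The geometric proof* of Brendle, Léger, McCann and Rankin [BLMR] gives the theorem in the form above. It starts from the theorem of [KMW] that $M$ has zero mean curvature. It derives an elliptic identity for the tensor $S$ from the Codazzi equation, absorbs the second fundamental form terms, and expands $\hat R$ in a frame adapted to $M$. That paper credits Warren with a related two-dimensional argument. Bhattacharya, Warren and Weser [BWW] recently extended the method to flows.

### What is new

The contribution of this note is the proof. At a maximum point of the weighted largest eigenvalue, the potential $u$ satisfies two inequalities of the form
$$
u_{11}\le(\text{a function of }x,F(x)),\qquad
\sum_i\lambda_i^{-1}u_{ii}\ge(\text{a function of }x,F(x)).
$$
The $\lambda_i$ here are constants, and both inequalities are equalities at that point. The first expresses maximality, and the second is $\log t\le t-1$. We apply the operator of each inequality to the other. The fourth derivatives of $u$ cancel because the two operators commute. The only third derivatives that remain are given by the first derivative test.

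This step replaces the differentiated equations, the variable-coefficient operator and the corrected test function of the PDE proof. It also replaces all the submanifold theory of the geometric proof. No term quadratic in third derivatives ever appears. Apart from calculus, we use only Kantorovich duality and the textbook curvature formulas needed to read (1) in coordinates.

Several ingredients are borrowed. Maximizing a weighted eigenvalue is Pogorelov's idea, used in [MTW]. The weight $\varphi^{2n-2}$ and the description of $S$ by eigenvalues come from [BLMR]. The exchange of source and target is used in [TW]. Viewing the Monge–Ampère operator as an envelope of linear operators is classical [G]. The coordinates of §3 are cost-exponential coordinates as in [LTW, FKM], and the identification of the curvature is due to [KM].

## 2. Reduction to the largest eigenvalue

We first recall the equation. By Kantorovich duality [V, Theorem 5.10], there are functions $u,\bar u$ with $u(x)+\bar u(y)+c(x,y)\ge0$ everywhere, and with equality at $(x,F(x))$ for almost every $x$. For two such points $x,x'$,
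$$
c(x,F(x))-c(x',F(x))\le u(x')-u(x)\le c(x,F(x'))-c(x',F(x')).
$$
Near a point of $M$, both bounds equal $-c_x(x,F(x))\cdot(x'-x)+O(|x'-x|^2)$. So $u$ extends locally from this dense set to a function with gradient $-c_x(x,F(x))$, and this extension is smooth. By the left inequality, $u+c(\cdot,F(x))$ has a local minimum at $x$. Hence
$$
Du=-c_x(x,F),\qquad B:=D^2u+c_{xx}(x,F)=b\,DF\ge0. \tag{2}
$$
Since $|\det DF|=\rho/\bar\rho(F)$, the symmetric matrix $B$ is positive definite, with
$$
\det B=\rho^2\chi^{-n}. \tag{3}
$$

Let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $\chi B$ relative to $h$. Parametrizing $M$ by $x$, we have
$$
g=2\chi B,\qquad \bar h|_M=(\chi B)\,h^{-1}(\chi B).
$$
So the eigenvalues of $S$ relative to $g$ are $\frac12(\lambda_i+\lambda_i^{-1})$. By (3),
$$
C^{-1}\le\lambda_1\cdots\lambda_n=(\rho/\mathrm{vol}_h)^2\le C\quad\text{on }M\cap K. \tag{4}
$$
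This proves the theorem for $n=1$. From now on $n\ge2$, and we shall prove
$$
(\kappa\varphi^2)^{n-1}\lambda_1\le C, \tag{5}
$$
allowing the coefficients of $h$ to depend on both $x$ and $y$.

In that generality the hypotheses are symmetric under the exchange
$$
(x,\rho,h,F)\longleftrightarrow(y,\bar\rho,\bar h,F^{-1}),
$$
because $h=a\bar h^{-1}a^T$ and $\bar\rho/\mathrm{vol}_{\bar h}=(\rho/\mathrm{vol}_h)^{-1}$. The exchange replaces the $\lambda_i$ by the eigenvalues of $g/2$ relative to $\bar h|_M$, which are the $\lambda_i^{-1}$. Thus (5) also gives $(\kappa\varphi^2)^{n-1}\lambda_n^{-1}\le C$, and the two bounds together give the theorem.

## 3. The hypotheses in normal coordinates

Near a given point we may multiply $c$ by a positive constant, and add to it functions of $x$ alone and of $y$ alone. This leaves $\hat g$, $\hat S$ and the $\lambda_i$ unchanged. Equations (2) and (3) remain true once $u$ is adjusted accordingly.

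**Lemma.** *Let $p\in M\cap K$. After such a modification of $c$, there are product coordinates centred at $p$ with the following properties, where $m_{ij}=-c_{x_ix_iy_jy_j}(0)$.*

**(a)** *$c=-x\cdot y+O(|x|^2|y|^2)$. At the origin, $\chi=1$, $h=\bar h=I$ and $B=DF=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$.*

**(b)** *$m_{ij}\ge\kappa$ for $i\ne j$.*

**(c)** *The $m_{ij}$, and the first and second derivatives of $\log\chi,\log\rho,h,\hat\varphi$ at the origin, are bounded in absolute value by $C$.*

*Proof.* (a) Centre a reference chart at $p$, and scale $c$ so that $\chi(p)=1$. A linear change of $x$ makes $h=I$ and $B=\operatorname{diag}(\lambda_i)$ at $p$. A linear change of $y$ then makes $b=I$, and so $\bar h=I$ and $DF=B$ at $p$.

Replace $c$ by $c-c(x,0)-c(0,y)+c(0,0)$, and take $-c_y(x,0)$ and $-c_x(0,y)$ as the new $x$ and $y$. This change of coordinates has derivative $I$ at the origin. Now $c+x\cdot y$ vanishes together with its gradient on $\{x=0\}$ and on $\{y=0\}$, which gives (a).

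(b) At a point where the first derivatives of a metric $G$ vanish, its curvature satisfies
$$
R_{\alpha\beta\alpha\beta}=\partial_\alpha\partial_\beta G_{\alpha\beta}-\tfrac12\partial_\alpha^2G_{\beta\beta}-\tfrac12\partial_\beta^2G_{\alpha\alpha}.
$$
By (a), this applies to $G=\hat g/\chi$ at the origin. On the pair $\partial_{x_i},\partial_{y_j}$ it gives $\partial_{x_i}\partial_{y_j}b_{ij}=m_{ij}$. Since $\chi(0)=1$, the conformal change from $G$ to $\hat g$ only adds terms containing an inner product of vectors from this pair. For $i\ne j$ these vectors are null and orthogonal, so the added terms vanish and (1) gives (b).

(c) Call a quantity *controlled* if it and its first two derivatives at $p$ are bounded by $C$. From $a=\chi b$ and $\partial_{x_j}b_{ik}=\partial_{x_i}b_{jk}$ we get
$$
(n-1)\,\partial_{x_j}\log\chi=\sum_{i,k}(a^{-1})_{ki}\,(\partial_{x_j}a_{ik}-\partial_{x_i}a_{jk}),
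$$
and similarly in $y$. As $\chi(p)=1$, both $\log\chi$ and $b$ are controlled in the reference chart.

The linear changes in (a) produce an $\hat S$-orthonormal basis. They and their inverses are bounded, because $\hat S$ and $\hat S^{-1}=\hat g^{-1}\hat S\hat g^{-1}$ are bounded. The last change has the controlled Jacobian matrices $b(x,0)^T$ and $b(0,y)$, which equal $I$ at the origin. Hence $a,b,\log\chi,h,\hat\varphi$ are also controlled in the final coordinates. Finally, $m_{ij}=\partial_{x_i}\partial_{y_j}b_{ij}(0)$ and $\log\rho(x)=\log|\det a(x,0)|+\text{const}$. ∎

## 4. Proof of the estimate (5)

Let $p$ maximize $\varphi^{2n-2}\lambda_1$ on the compact set $M\cap K$. It suffices to prove (5) at $p$, and we may assume $\varphi_0:=\varphi(p)>0$. Use the coordinates of the Lemma. From now on $\lambda_i$ denotes the *constant* $\lambda_i(p)$. Put
$$
\Lambda=\operatorname{diag}(\lambda_i),\qquad L=\sum_i\lambda_i^{-1}\partial_i^2,
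$$
and write $\tilde f(x)=f(x,F(x))$ for any function $f(x,y)$.

By (2) and (a), $F=Du+O(|x|^3)$ and $B=D^2u+O(|x|^2)$. Since $c_{x_ix_i}=O(|y|^2)$ and $DF(0)=\Lambda$, we also have $\partial_j^2B_{ii}=u_{iijj}-\lambda_j^2m_{ij}$ at the origin. Equality of the mixed partials of $u$ therefore gives, at the origin,
$$
\partial_i^2F=DB_{ii},\qquad
\partial_i^2B_{11}-\partial_1^2B_{ii}=\lambda_1^2m_{i1}-\lambda_i^2m_{1i}. \tag{6}
$$

**Step 1: two inequalities.** Near $x=0$, with equality at $x=0$, we have
$$
B_{11}\le\lambda_1\tilde Q,\qquad\text{where } Q=\Big(\frac{\varphi_0}{\hat\varphi}\Big)^{2n-2}\frac{h_{11}}{\chi}, \tag{7}
$$
$$
\sum_i\frac{B_{ii}}{\lambda_i}\ge\tilde P,\qquad\text{where } P=n+\log\frac{\rho^2\chi^{-n}}{\det\Lambda}. \tag{8}
$$
Inequality (7) follows from the choice of $p$, since the Rayleigh quotient $\chi B_{11}/h_{11}$ is at most the largest eigenvalue. Inequality (8) follows from (3) by summing $t\ge1+\log t$ over the eigenvalues of $\Lambda^{-1/2}B\Lambda^{-1/2}$. By (c) and $\varphi_0\le C$, at the origin
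$$
|DP|+|D^2P|\le C,\qquad |DQ|+|D^2Q|\le C\varphi_0^{-2}. \tag{9}
$$

**Step 2: the derivative tests.** Everything below is evaluated at the origin. The first derivative test for (7) and (8), together with (6), gives
$$
\partial_1^2F=\lambda_1D\tilde Q,\qquad LF=D\tilde P. \tag{10}
$$
By the second derivative test, we may apply $L$ to (7) and $\partial_1^2$ to (8). Subtracting the results and using (6), we get
$$
\sum_{i=2}^n\Big(\frac{\lambda_1^2}{\lambda_i}\,m_{i1}-\lambda_i\,m_{1i}\Big)\le\lambda_1L\tilde Q-\partial_1^2\tilde P. \tag{11}
$$
The term $i=1$ is zero and has been omitted.

**Step 3: the sizes of the two sides.** By (b) and (c), the left side of (11) is at least $\kappa\lambda_1^2/\lambda_n-C\lambda_1$.

For the right side, put $\tau_i=(e_i,\lambda_ie_i)$. The chain rule reads
$$
\partial_i\tilde f=Df\cdot\tau_i,\qquad \partial_i^2\tilde f=D^2f(\tau_i,\tau_i)+f_y\cdot\partial_i^2F.
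$$
So, by (10), the right side of (11) equals
$$
\lambda_1\Big(\sum_i\frac{D^2Q(\tau_i,\tau_i)}{\lambda_i}-\frac{D^2P(\tau_1,\tau_1)}{\lambda_1}+Q_y\cdot D\tilde P-P_y\cdot D\tilde Q\Big).
$$
We have $1\le|\tau_i|\le|\tau_i|^2/\lambda_i=\lambda_i+\lambda_i^{-1}\le\lambda_1+\lambda_n^{-1}$. Hence (9) and (11) give
$$
\kappa\,\frac{\lambda_1^2}{\lambda_n}\le C\varphi_0^{-2}\,\lambda_1\,(\lambda_1+\lambda_n^{-1}),
\qquad\text{that is,}\qquad
\kappa\varphi_0^2\le C\,(\lambda_n+\lambda_1^{-1}).
$$
By (4), $\lambda_1\lambda_n^{n-1}\le C$ and $\lambda_1\ge C^{-1}$. Therefore
$$
(\kappa\varphi_0^2)^{n-1}\lambda_1\le C\,\big(\lambda_1\lambda_n^{n-1}+\lambda_1^{2-n}\big)\le C .
$$
This proves (5), and with it the theorem. ∎
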